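\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{A short proof of strong order $1/2$ in averaging for stochastic
hyperbolic-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fu, Wan, Liu and Liu that the slow
component of a stochastic hyperbolic-parabolic system with multiplicative
noises converges to the averaged motion with strong order $1/2$. The proof
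rests on one energy estimate and one covariance computation. It uses neither
a time discretization nor a Poisson equation, and the only regularity it
requires of the coefficients is Lipschitz continuity.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main result of Fu, Wan, Liu and Liu
\cite[Theorem 6.1]{FWLL}, which concerns the speed of averaging for a wave
equation coupled to a fast heat equation.

Fix $D=(0,L)$ and $T_0>0$. On $[0,T_0]\times D$ consider the system
\begin{align}
&\frac{\partial^2X^\epsilon_t}{\partial t^2}
 =\Delta X^\epsilon_t+f(X^\epsilon_t,Y^\epsilon_t)
 +\sigma(X^\epsilon_t)\dot W^1_t,\label{slow}\\
&\frac{\partial Y^\epsilon_t}{\partial t}
 =\frac1\epsilon\Delta Y^\epsilon_t+\frac1\epsilon g(X^\epsilon_t,Y^\epsilon_t)
 +\frac1{\sqrt\epsilon}b(X^\epsilon_t,Y^\epsilon_t)\dot W^2_t,\label{fast}\\
&X^\epsilon_t|_{\partial D}=Y^\epsilon_t|_{\partial D}=0,\qquad
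 (X^\epsilon_0,\dot X^\epsilon_0,Y^\epsilon_0)=(X_0,\dot X_0,Y_0),\label{data}
\end{align}
where $W^1$ and $W^2$ are independent Wiener processes and $\epsilon>0$ is
small. One may think of a randomly forced string that interacts with a
rapidly relaxing temperature field. As $\epsilon\to0$, the displacement
$X^\epsilon$ approaches the solution $\bar X$ of a closed wave equation, in
which $f$ is replaced by its mean $\bar f$ under the equilibrium of the fast
motion. The theorem of \cite{FWLL} states that the mean square error in the
energy norm is at most $C\epsilon$.

Averaging for It\^o equations goes back to Khasminskii \cite{Khas68}, and
was extended to reaction-diffusion systems by Cerrai and Freidlin \cite{CF}
and Cerrai \cite{Cerrai}. There are two usual routes to a rate. The first is
Khasminskii's discretization, which freezes $X^\epsilon$ on short time
intervals. With additive noises it gave Fu, Wan and Liu \cite{FWL} the order
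$1/4$ for \eqref{slow}--\eqref{data}. To reach $1/2$, the proof in
\cite{FWLL} follows Liu \cite{Liu} and Br\'ehier \cite{Brehier12}. It
estimates the correlations between different intervals by a telescoping sum,
which is controlled by differentiating the frozen fast dynamics with respect
to the slow variable.

The second route solves a Poisson equation for the fast generator, proves
regularity of the solution, and applies It\^o's formula to it; see Br\'ehier
\cite{Brehier20} and Ge, Sun and Xie \cite{GSX}. The work of this kind
closest to ours is that of R\"ockner, Xie and Yang \cite{RXY}. They combine
the Poisson equation with a Galerkin approximation and obtain the order $1/2$
for hyperbolic-parabolic systems with additive noises. Their coefficients are
twice differentiable in the slow variable, but may be only H\"older
continuous in the fast one, a case not treated here. In finite dimensions,
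Kassing and Miwa \cite{KM} have recently applied the Poisson equation to
dissipative fast motions with degenerate noise, assuming bounded second
derivatives. For related results see de Feo \cite{deFeo} on evolution
equations with additive noise, Pepin \cite{Pepin} on decoupling elliptic
diffusions by a change of measure, and Br\'ehier and Faye \cite{BF} on
fractional slow equations with Lipschitz coefficients.

The difficulty in both routes is that $X^\epsilon$ depends on the noise that
drives the fast motion. The averaged motion $\bar X$ does not, so its whole
path can be treated as known at time zero. We use this as follows. For each
$t$, we run the fast equation on all of $[0,t]$ with the slow variable frozen
at the \emph{terminal averaged value} $\bar X_t$, and call the endpoint
$\hat Y^\epsilon_t$. The fast equation has a memory of length $O(\epsilon)$,
so $\hat Y^\epsilon_t$ is close to $Y^\epsilon_t$, up to a term that
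Gronwall's inequality absorbs. Moreover, $\hat Y^\epsilon_t$ comes from an
exactly frozen equation, so the correlations of
$f(\bar X_t,\hat Y^\epsilon_t)-\bar f(\bar X_t)$ decay exponentially on the
time scale $\epsilon$, with no remainder. These two facts give the theorem.
No coefficient or semigroup is differentiated, and no moment bound on
$(X^\epsilon,Y^\epsilon)$ uniform in $\epsilon$ is needed.

The ingredients have earlier sources. Measuring the fluctuation along the
averaged path is classical when the fast motion does not depend on the slow
one; see Khasminskii \cite{Khas66}, Freidlin and Wentzell
\cite[Chapter 7]{FW}, and \cite{Brehier20}. Comparing a contracting system
with a copy that has the same noise and a parameter frozen at its current
value is the stationary approximation used for locally stationary time series
(Dahlhaus, Richter and Wu \cite{DRW}). Frozen parameter processes play a
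similar role in recursive estimation (Gerencs\'er \cite{Ger}). Our
contribution is to combine these two devices, conditionally on $W^1$, for the
fully coupled system \eqref{slow}--\eqref{data}.

Section 2 fixes the notation and hypotheses. Section 3 recalls textbook facts
on well-posedness and proves the energy estimate, from which Section 4
deduces the ergodicity of the frozen equation. Section 5 introduces
$\hat Y^\epsilon$. The main result, Theorem \ref{main}, is stated and proved
in Section 6.

\section{Preliminary}

Let $H=L^2(D)$, with scalar product $(\cdot,\cdot)_H$ and norm $\|\cdot\|$.
Let $A$ be the Dirichlet Laplacian, and let $\{e_k\}$ be an orthonormal basis
with $Ae_k=-\alpha_ke_k$ and $0<\alpha_1\le\alpha_2\le\cdots$. On
$\cH^1=H^1_0(D)$ we use the norm given by
$\|u\|_1^2=\sum_k\alpha_k(u,e_k)_H^2$, so that
\begin{equation}\label{poincare}
\alpha_1\|u\|^2\le\|u\|_1^2 .
\end{equation}
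The energy space is $\cE=\cH^1\times H$, with
$\|(u,v)\|_\cE^2=\|u\|_1^2+\|v\|^2$. The free wave equation defines a unitary
group $\{U_t\}$ on $\cE$. For $h\in H$ put
\[
K_th=U_t(0,h)=\sum_k(h,e_k)_H
\Big(\frac{\sin(\sqrt{\alpha_k}\,t)}{\sqrt{\alpha_k}}\,e_k,\
\cos(\sqrt{\alpha_k}\,t)\,e_k\Big).
\]
Then
\begin{equation}\label{isometry}
\|K_th\|_\cE=\|h\|.
\end{equation}

The noises $W^1,W^2$ are independent $H$-valued Wiener processes on a
stochastic basis $(\Omega,\sF,\sF_t,\mathbb P)$, with trace class covariances
$Q_1,Q_2$. We write $\mathcal L^0_{2,Q_i}$ for the space of Hilbert-Schmidt
operators from $Q_i^{1/2}H$ to $H$, and $\|\cdot\|_{Q_i}$ for its norm. As in
\cite{FWLL}, the data $X_0\in\cH^1$ and $\dot X_0,Y_0\in H$ are
deterministic and solutions are mild. In particular,
$\bX^\epsilon=(X^\epsilon,\dot X^\epsilon)$ satisfies
\begin{equation}\label{mild}
\bX^\epsilon_t=U_t(X_0,\dot X_0)
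+\int_0^tK_{t-s}f(X^\epsilon_s,Y^\epsilon_s)\,ds
+\int_0^tK_{t-s}\sigma(X^\epsilon_s)\,dW^1_s .
\end{equation}

The coefficients are maps $f,g:H\times H\to H$,
$\sigma:H\to\mathcal L^0_{2,Q_1}$ and $b:H\times H\to\mathcal L^0_{2,Q_2}$.
We assume that, for all $x,x',y,y'\in H$,
\begin{itemize}
\item[(H1)] $\|f(x,y)-f(x',y')\|\le L_f(\|x-x'\|+\|y-y'\|)$;
\item[(H2)] $\|\sigma(x)-\sigma(x')\|_{Q_1}\le L_\sigma\|x-x'\|$;
\item[(H3)] $\|g(x,y)-g(x',y')\|\le C_g\|x-x'\|+L_g\|y-y'\|$;
\item[(H4)] $\|b(x,y)-b(x',y')\|_{Q_2}\le C_b\|x-x'\|+L_b\|y-y'\|$;
\item[(H5)] $\kappa:=2\alpha_1-2L_g-L_b^2>0$.
\end{itemize}

\begin{remark}\label{compare}
Assumptions (A1)--(A5) of \cite{FWLL} imply (H1)--(H5). Indeed, (A2) and (A5)
are (H2) and (H5). Assumptions (A1), (A3) and (A4) bound the directional
derivatives of $f$, $g$ and $b$ in $x$ and in $y$ by the constants above, and
the mean value inequality then gives (H1), (H3) and (H4). Assumption (A1)
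also requires $f$, $D^2_{xy}f$ and $D^2_{yy}f$ to be bounded, which we do not
need.
\end{remark}

Throughout, (H1)--(H5) are in force and $\gamma=\kappa/4$. The letter $C$
denotes constants that depend only on $\alpha_1$, the covariances and the
coefficients. In Sections 5 and 6 they may also depend on $T_0$ and the
initial data. They never depend on $\epsilon$.

\section{Existence, uniqueness and energy estimate}

We use two standard results. For the first, see Da Prato and Zabczyk
\cite[Chapters 6, 7 and 9]{DZ}.

\begin{proposition}\label{wellposed}
Let $\mathcal A$ generate a strongly continuous contraction semigroup on a
separable Hilbert space $E$. Let $W$ be a $Q$-Wiener process in a separable
Hilbert space $E'$, relative to a filtration satisfying the usual conditions.
Let $F:E\to E$ and $B:E\to\mathcal L_2(Q^{1/2}E',E)$ be Lipschitz. For every
square integrable $V_0$ that is measurable at time zero, the equation
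\[
dV_t=(\mathcal AV_t+F(V_t))\,dt+B(V_t)\,dW_t
\]
has a unique mild solution, which lies in $L^2(\Omega;C([0,T];E))$ for all
$T$. It is adapted to the augmented filtration generated by $V_0$ and $W$,
and it is a Markov process relative to the given filtration. Its transition
probabilities are the laws of the solutions with deterministic initial
values, and they depend only on $\mathcal A,F,B,Q$.
\end{proposition}

With $E=\cE\times H$ and $W=(W^1,W^2)$, this gives the unique solution of
\eqref{slow}--\eqref{data} for each $\epsilon>0$.

The second result is the energy equality for the linear heat equation (Chow
\cite[Chapter 3]{Chow}). It follows by applying It\^o's formula to
$(R_t,e_k)_H^2$, taking expectations and summing over $k$.

\begin{proposition}\label{energy}
Let $F_t\in H$ and $B_t\in\mathcal L^0_{2,Q_2}$ be predictable and square
integrable on $\Omega\times[0,T]$. Let $R$ be the mild solution of
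$dR_t=\epsilon^{-1}(AR_t+F_t)\,dt+\epsilon^{-1/2}B_t\,dW^2_t$ with
$R_0\in H$. Then $R\in L^2(\Omega\times[0,T];\cH^1)$, the function
$\E\|R_t\|^2$ is absolutely continuous, and for almost every $t$
\[
\epsilon\frac{d}{dt}\E\|R_t\|^2
=\E\big[-2\|R_t\|_1^2+2(R_t,F_t)_H+\|B_t\|_{Q_2}^2\big].
\]
\end{proposition}

Consider now the fast equation with an arbitrary input $u$ in place of the
slow component:
\begin{equation}\label{input}
dY_t=\frac1\epsilon\big(AY_t+g(u_t,Y_t)\big)dt
+\frac1{\sqrt\epsilon}b(u_t,Y_t)\,dW^2_t .
\end{equation}
The following is the usual consequence of dissipativity. It holds in any
filtration for which $W^2$ is a Wiener process.

\begin{lemma}\label{stability}
Let $Y,Y'$ solve \eqref{input} with inputs $u,u'$ and initial values
$y,y'\in H$, all four processes being adapted and in
$L^2(\Omega;C([0,T];H))$. Then for $t\le T$,
\begin{align}
\E\|Y_t-Y'_t\|^2&\le e^{-2\gamma t/\epsilon}\|y-y'\|^2
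+\frac C\epsilon\int_0^te^{-2\gamma(t-s)/\epsilon}\,\E\|u_s-u'_s\|^2ds,
\label{stab}\\
\E\|Y_t\|^2&\le\|y\|^2+C\Big(1+\sup_{s\le t}\E\|u_s\|^2\Big).\label{moment}
\end{align}
\end{lemma}

\begin{proof}
Let $R=Y-Y'$ and $a_t=C\|u_t-u'_t\|$, or else let $R=Y$ and
$a_t=C(1+\|u_t\|)$. In either case, by (H3) and (H4), Proposition
\ref{energy} applies with
\[
\|F_t\|\le L_g\|R_t\|+a_t,\qquad \|B_t\|_{Q_2}\le L_b\|R_t\|+a_t .
\]
By \eqref{poincare}, (H5) and Young's inequality,
\[
\epsilon\frac d{dt}\E\|R_t\|^2
\le\E\big[-\kappa\|R_t\|^2+2(1+L_b)a_t\|R_t\|+a_t^2\big]
\le-2\gamma\,\E\|R_t\|^2+C\,\E a_t^2 .
\]
Multiplying by $e^{2\gamma t/\epsilon}$ and integrating gives \eqref{stab} in
the first case and \eqref{moment} in the second.
\end{proof}

\section{Ergodicity of the frozen equation}

For $x,y\in H$ let $Y^{x,y}$ be the solution of
\begin{equation}\label{frozen}
dY_t=\big(AY_t+g(x,Y_t)\big)dt+b(x,Y_t)\,dW^2_t,\qquad Y_0=y,
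\end{equation}
and write $P^x_t\psi(y)=\E\psi(Y^{x,y}_t)$. The next lemma is well known, and
we prove it for completeness.

\begin{lemma}\label{ergodic}
The semigroup $P^x_t$ has a unique invariant probability measure $\mu^x$.
The map $\bar f(x)=\int_Hf(x,y)\,\mu^x(dy)$ is well defined and Lipschitz,
and
\begin{equation}\label{mixing}
\big\|\E f(x,Y^{x,y}_t)-\bar f(x)\big\|
\le Ce^{-\gamma t}(1+\|x\|+\|y\|),\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:H\to\mathbb R$ be $1$-Lipschitz. By \eqref{stab} with $\epsilon=1$
and constant inputs,
\begin{equation}\label{lip}
|P^x_t\psi(y)-P^{x'}_t\psi(y')|\le e^{-\gamma t}\|y-y'\|+C\|x-x'\| .
\end{equation}
Since $P^x_{t+h}\psi(y)=\E P^x_t\psi(Y^{x,y}_h)$, it follows from \eqref{lip}
and \eqref{moment} that for all $h\ge0$,
\begin{equation}\label{cauchy}
|P^x_{t+h}\psi(y)-P^x_t\psi(y)|\le e^{-\gamma t}\,\E\|Y^{x,y}_h-y\|
\le Ce^{-\gamma t}(1+\|x\|+\|y\|).
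\end{equation}
The probability measures on $H$ with finite first moment form a complete
space under the distance $\sup_\psi|\mu(\psi)-\nu(\psi)|$, where $\psi$
ranges over $1$-Lipschitz functions \cite[Chapter 6]{Villani}. By
\eqref{cauchy}, the law of $Y^{x,y}_t$ converges in this space to a limit
$\mu^x$, and by \eqref{lip} the limit does not depend on $y$. It is invariant
because $P^x_h\psi$ is Lipschitz, so that
$\mu^x(P^x_h\psi)=\lim_tP^x_{t+h}\psi(y)=\mu^x(\psi)$. If $\nu$ is any
invariant probability measure and $\psi$ is also bounded, then
$\nu(\psi)=\nu(P^x_t\psi)\to\mu^x(\psi)$. Hence $\nu=\mu^x$.

Now apply \eqref{lip} and \eqref{cauchy}, multiplied by $L_f$, to the
functions $(f(x,\cdot),v)_H$ with $\|v\|=1$. Letting $h\to\infty$ in
\eqref{cauchy} gives \eqref{mixing}. Letting $t\to\infty$ in \eqref{lip}
gives $\|\bar f(x)-\int f(x,y)\,\mu^{x'}(dy)\|\le C\|x-x'\|$. By (H1), the
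last integral differs from $\bar f(x')$ by at most $L_f\|x-x'\|$, so $\bar f$
is Lipschitz.
\end{proof}

\section{A priori bounds and the auxiliary process}

The averaged motion $\bar X$ solves \eqref{slow} with
$f(X^\epsilon_t,Y^\epsilon_t)$ replaced by $\bar f(\bar X_t)$, and with the
same boundary and initial data. Thus $\bar\bX=(\bar X,\dot{\bar X})$
satisfies
\begin{equation}\label{averaged}
\bar\bX_t=U_t(X_0,\dot X_0)+\int_0^tK_{t-s}\bar f(\bar X_s)\,ds
+\int_0^tK_{t-s}\sigma(\bar X_s)\,dW^1_s .
\end{equation}
By Lemma \ref{ergodic} and Proposition \ref{wellposed}, this equation has a
unique solution in $L^2(\Omega;C([0,T_0];\cE))$. The solution does not
involve $\epsilon$ and is a function of $W^1$ alone. Since
$\bar X_t-\bar X_s=\int_s^t\dot{\bar X}_r\,dr$, for $0\le s\le t\le T_0$ we
have
\begin{equation}\label{regular}
\E\|\bar X_t\|^2\le C,\qquad
\E\|\bar X_t-\bar X_s\|^2\le C(t-s)^2\le CT_0(t-s).
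\end{equation}

Let $\{\sG_r\}$ be the usual augmentation of the filtration generated by
\[
\{W^1_s:s\ge0\}\quad\text{and}\quad\{W^2_s:s\le r\}.
\]
The whole path of $\bar X$ is $\sG_0$-measurable. Because the noises are
independent, $W^2$ is a Wiener process relative to $\{\sG_r\}$. The pair
$(X^\epsilon,Y^\epsilon)$ is adapted to the filtration of $(W^1,W^2)$, and
hence to $\{\sG_r\}$. The stochastic integral in the mild form of
\eqref{fast} is the limit of the same Riemann sums in both filtrations. So
$Y^\epsilon$ also solves \eqref{input}, with input $X^\epsilon$, relative to
$\{\sG_r\}$. Integrals against $W^1$ will always be taken in $\{\sF_r\}$.

For each fixed $t\in[0,T_0]$, the constant input $\bar X_t$ is adapted to
$\{\sG_r\}$. We may therefore define $Z^t=\{Z^t_r\}_{r\ge0}$ by
\begin{equation}\label{Z}
dZ^t_r=\frac1\epsilon\big(AZ^t_r+g(\bar X_t,Z^t_r)\big)dr
+\frac1{\sqrt\epsilon}b(\bar X_t,Z^t_r)\,dW^2_r,\qquad Z^t_0=Y_0 .
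\end{equation}
More precisely, we apply Proposition \ref{wellposed} in $H\times H$ to the
pair $\{(\bar X_t,Z^t_r)\}_{r\ge0}$, whose first component is constant in
$r$. This pair is Markov relative to $\{\sG_r\}$. Since
$\epsilon^{-1/2}W^2_{\epsilon r}$ is again a $Q_2$-Wiener process, the
transition probability of the pair from $(x,y)$ in time $h$ is the law of
$(x,Y^{x,y}_{h/\epsilon})$. The auxiliary process is the diagonal
\[
\hat Y^\epsilon_t=Z^t_t,\qquad t\in[0,T_0].
\]

By \eqref{stab} and \eqref{regular}, $\E\|Z^t_t-Z^s_t\|^2\le C|t-s|$. Also
$Z^s_t\to Z^s_s$ in mean square as $t\to s$. Hence $\hat Y^\epsilon$ is mean
square continuous, and we take a jointly measurable version of it.

\begin{lemma}\label{tracking}
For all $t\in[0,T_0]$,
\[
\E\|Y^\epsilon_t-\hat Y^\epsilon_t\|^2
\le C\sup_{s\le t}\E\|X^\epsilon_s-\bar X_s\|^2+C\epsilon .
\]
\end{lemma}

\begin{proof}
Apply \eqref{stab} in the filtration $\{\sG_r\}$ to $Y^\epsilon$ and $Z^t$,
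which have the same initial value. Together with \eqref{regular}, this gives
\begin{align*}
\E\|Y^\epsilon_t-Z^t_t\|^2
&\le\frac C\epsilon\int_0^te^{-2\gamma(t-s)/\epsilon}\,
 \E\|X^\epsilon_s-\bar X_t\|^2ds\\
&\le\frac C\epsilon\int_0^te^{-2\gamma(t-s)/\epsilon}
 \Big(\E\|X^\epsilon_s-\bar X_s\|^2+(t-s)\Big)ds .
\end{align*}
The kernel $\epsilon^{-1}e^{-2\gamma h/\epsilon}$ on $h>0$ has mass
$1/(2\gamma)$ and first moment $\epsilon/(2\gamma)^2$, and the claim follows.
\end{proof}

\section{Main result}

By Remark \ref{compare}, the following statement contains
\cite[Theorem 6.1]{FWLL}.

\begin{theorem}\label{main}
Assume (H1)--(H5), and let $X_0\in\cH^1$, $\dot X_0,Y_0\in H$ and $T_0>0$.
Let $X^\epsilon$ be the slow component of \eqref{slow}--\eqref{data}, and let
$\bar X$ be given by \eqref{averaged}. There is a constant $C$ such that for
all $\epsilon>0$ and all $t\in[0,T_0]$,
\[
\E\Big(\|X^\epsilon_t-\bar X_t\|_1^2
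+\|\dot X^\epsilon_t-\dot{\bar X}_t\|^2\Big)\le C\epsilon .
\]
\end{theorem}

Before proving the theorem, we estimate the time integral of the fluctuation
\[
\phi_s=f(\bar X_s,\hat Y^\epsilon_s)-\bar f(\bar X_s).
\]

\begin{lemma}\label{fluctuation}
For all $t\in[0,T_0]$,
\[
\E\Big\|\int_0^tK_{t-s}\phi_s\,ds\Big\|_\cE^2\le C\epsilon .
\]
\end{lemma}

\begin{proof}
Let $0\le r\le s\le T_0$. The Markov property of the pair $(\bar X_s,Z^s)$
between the times $r$ and $s$ gives
\[
\E[\phi_s\,|\,\sG_r]
=\Big(\E f\big(x,Y^{x,y}_{(s-r)/\epsilon}\big)-\bar f(x)\Big)
\Big|_{x=\bar X_s,\ y=Z^s_r}.
\]
By \eqref{mixing}, followed by \eqref{moment} and \eqref{regular},
\begin{equation}\label{decay}
\E\big\|\E[\phi_s\,|\,\sG_r]\big\|^2
\le Ce^{-2\gamma(s-r)/\epsilon}\,\E\big(1+\|\bar X_s\|^2+\|Z^s_r\|^2\big)
\le Ce^{-2\gamma(s-r)/\epsilon}.
\end{equation}
The variable $\phi_r$ is $\sG_r$-measurable, so the case $s=r$ shows that
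$\E\|\phi_r\|^2\le C$. Now expand the square and condition on $\sG_r$. By
\eqref{isometry}, the Cauchy-Schwarz inequality and \eqref{decay},
\begin{align*}
\E\Big\|\int_0^tK_{t-s}\phi_s\,ds\Big\|_\cE^2
&=2\int_0^t\!\!\int_r^t
 \E\big(K_{t-r}\phi_r,\;K_{t-s}\E[\phi_s\,|\,\sG_r]\big)_\cE\,ds\,dr\\
&\le C\int_0^t\!\!\int_r^te^{-\gamma(s-r)/\epsilon}\,ds\,dr
\le\frac{CT_0}{\gamma}\,\epsilon .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $m(t)=\sup_{s\le t}\E\|\bX^\epsilon_s-\bar\bX_s\|_\cE^2$, which is finite
by Proposition \ref{wellposed}. Subtracting \eqref{averaged} from
\eqref{mild}, we obtain
\begin{align*}
\bX^\epsilon_t-\bar\bX_t
={}&\int_0^tK_{t-s}\phi_s\,ds
+\int_0^tK_{t-s}\big(f(X^\epsilon_s,Y^\epsilon_s)
 -f(\bar X_s,\hat Y^\epsilon_s)\big)ds\\
&+\int_0^tK_{t-s}\big(\sigma(X^\epsilon_s)-\sigma(\bar X_s)\big)dW^1_s .
\end{align*}
We bound the first term by Lemma \ref{fluctuation}, the second by the
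Cauchy-Schwarz inequality and (H1), and the third by the It\^o isometry and
(H2). In view of \eqref{isometry}, the result is
\begin{align*}
\E\|\bX^\epsilon_t-\bar\bX_t\|_\cE^2
&\le C\epsilon+C\int_0^t\Big(\E\|X^\epsilon_s-\bar X_s\|^2
 +\E\|Y^\epsilon_s-\hat Y^\epsilon_s\|^2\Big)ds\\
&\le C\epsilon+C\int_0^tm(s)\,ds,
\end{align*}
where the last step uses Lemma \ref{tracking} and \eqref{poincare}. The right
side is nondecreasing in $t$, so it also bounds $m(t)$. Gronwall's inequality
gives $m(T_0)\le C\epsilon$, which is the assertion. \qed

\begin{thebibliography}{99}
\small

\bibitem{Brehier12} C.-E. Br\'ehier, Strong and weak orders in averaging for
SPDEs, \emph{Stochastic Process. Appl.} 122 (2012), 2553--2593.

\bibitem{Brehier20} C.-E. Br\'ehier, Orders of convergence in the averaging
principle for SPDEs: the case of a stochastically forced slow component,
\emph{Stochastic Process. Appl.} 130 (2020), 3325--3368.

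\bibitem{BF} C.-E. Br\'ehier, I. Faye, Averaging principle for slow-fast
fractional stochastic differential equations, arXiv:2510.04129.

\bibitem{Cerrai} S. Cerrai, A Khasminskii type averaging principle for
stochastic reaction-diffusion equations, \emph{Ann. Appl. Probab.} 19 (2009),
899--948.

\bibitem{CF} S. Cerrai, M. Freidlin, Averaging principle for a class of
stochastic reaction-diffusion equations, \emph{Probab. Theory Related Fields}
144 (2009), 137--177.

\bibitem{Chow} P.-L. Chow, \emph{Stochastic Partial Differential Equations},
Chapman \& Hall/CRC, 2007.

\bibitem{DRW} R. Dahlhaus, S. Richter, W. B. Wu, Towards a general theory for
nonlinear locally stationary processes, \emph{Bernoulli} 25 (2019),
1013--1044.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite
Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{deFeo} F. de Feo, The order of convergence in the averaging
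principle for slow-fast systems of stochastic evolution equations in Hilbert
spaces, arXiv:2203.17071.

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{FWL} H. Fu, L. Wan, J. Liu, Strong convergence in averaging
principle for stochastic hyperbolic-parabolic equations with two time-scales,
\emph{Stochastic Process. Appl.} 125 (2015), 3255--3279.

\bibitem{FWLL} H. Fu, L. Wan, J. Liu, X. Liu, Strong convergence rate in
averaging principle for stochastic hyperbolic-parabolic equations with two
time-scales, arXiv:1611.09080.

\bibitem{GSX} Y. Ge, X. Sun, Y. Xie, Optimal convergence rates in the
averaging principle for slow-fast SPDEs driven by multiplicative noise,
arXiv:2101.09076.

\bibitem{Ger} L. Gerencs\'er, Rate of convergence of recursive estimators,
\emph{SIAM J. Control Optim.} 30 (1992), 1200--1227.

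\bibitem{KM} S. Kassing, A. Miwa, Strong averaging principle and long-time
dynamics for fast-slow SDEs with increasing time-scale separation and
degenerate noise, arXiv:2608.23462.

\bibitem{Khas66} R. Z. Khasminskii, On stochastic processes defined by
differential equations with a small parameter, \emph{Theory Probab. Appl.} 11
(1966), 211--228.

\bibitem{Khas68} R. Z. Khasminskii, On the principle of averaging the It\^o's
stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{Liu} D. Liu, Strong convergence of principle of averaging for
multiscale stochastic dynamical systems, \emph{Commun. Math. Sci.} 8 (2010),
999--1020.

\bibitem{Pepin} B. Pepin, Towards a quantitative averaging principle for
stochastic differential equations, arXiv:1709.05240.

\bibitem{RXY} M. R\"ockner, L. Xie, L. Yang, Averaging principle and normal
deviations for multi-scale stochastic hyperbolic-parabolic equations,
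arXiv:2011.05571.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New},
Springer, 2009.

\end{thebibliography}

\end{document}
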